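# Beating the Submodular Width of Every Subquadratic Pattern with a Cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Gorbachev identified the pattern graphs $H$ of submodular width $c(H)<2$. For each of them they solved minimum-weight subgraph, subgraph listing and subgraph enumeration with exponent $c(H)$, and proved matching conditional lower bounds. The hypotheses in their theorem have since been refuted, but this alone gives no faster algorithms.

We show that for every such pattern other than a tree, a minimum-weight $H$-subgraph of a real-weighted $m$-edge graph can be found in randomized time $O(m^{c(H)-\varepsilon})$. Listing also becomes polynomially faster whenever the output is polynomially smaller than $m^{c(H)}$. For polynomially bounded integer weights, we obtain truly subquadratic algorithms for all three forbidden induced minors of the classification and for all parallel path graphs. The main tool evaluates $k$-wise inner products in batches on very sparse sets of queries.

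## 1 Introduction

Fix a pattern graph $H$. We are given a host graph with $m$ edges, whose nodes are colored by the nodes of $H$, and we look for copies of $H$ that respect the colors. The classic exponents are $3/2$ for the triangle [IR78] and $2-1/\lceil k/2\rceil$ for the $k$-cycle [AYZ97]. Both are instances of the submodular width [Mar13, ANS17].

Bringmann and Gorbachev [BG25] determined all patterns of submodular width below 2, together with their widths $c(H)$. We revisit the three problems that they studied.

### 1.1 Min-Weight Subgraph

The main theorem of [BG25] finds a lightest copy in time $O(m^{c(H)})$. Under the MinClique and MinConv Hypotheses it shows that this is optimal, and that all other patterns need quadratic time.

Alman and Vassilevska Williams [AV26] refuted both hypotheses. Their algorithms help when the hard instances of a pattern are dense, as for the triangle. Already for the 5-cycle, however, hard instances can be polynomially sparse.

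> *Min-Weight Question: For which patterns is the exponent $c(H)$ optimal?*

We show that it is optimal only for trees.

### 1.2 Subgraph Listing and Enumeration

The same theorem lists all $t$ copies in time $O(m^{c(H)}+t)$. A polynomial improvement is conceivable only when $t\le m^{c(H)-\Omega(1)}$.

> *Listing Question: Is listing faster throughout this range?*

We answer yes for every non-tree pattern in the classification, by means of an enumeration algorithm.

### 1.3 Formal Statement of Results

**Definition 1.1 (Problems).** A *pattern* is a fixed connected graph $H$ with at least two nodes. The host graph has a part $V_a$ for each $a\in V(H)$. An *$H$-subgraph* chooses nodes $v_a\in V_a$ such that $v_av_b$ is an edge whenever $ab\in E(H)$. *Min-Weight-$H$-Subgraph* asks for the least total edge weight of an $H$-subgraph. *$H$-Listing* and *$H$-Enumeration* ask for all $t$ of them.

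**Definition 1.2 (Simple Patterns [BG25]).** The graph $P(\ell_1,\dots,\ell_k)$ consists of two terminals joined by internally disjoint paths of lengths $\ell_1,\dots,\ell_k$. The family $\mathcal P$ contains $K_2$, all cycles, and all graphs $P(\alpha,\beta,\gamma\times2)$ with $\alpha\ge\beta\ge2$ and $\gamma\ge1$ further paths of length 2. A pattern is *stitched* from a family if it arises from members of the family by repeatedly gluing two graphs along a node or an edge.

Each member of $\mathcal P$ has an integer *savings value* $F$ [BG25, Definition 1.7]; Section 4 lists the properties we need. The upper bounds of [BG25, Theorem 1.8] apply to the patterns stitched from $\mathcal P$ (see Lemmas 1.4 and 4.3 there). The exponent $c(H)$ is the maximum of $2-1/F$ over the pieces.

Our algorithms are randomized and succeed with high probability. Real weights are only added, subtracted and compared.

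**Theorem 1.3 (Main Result).** *Let $H$ be stitched from $\mathcal P$ and not a tree.*

1. *For some $\varepsilon>0$, Min-Weight-$H$-Subgraph with real weights can be solved in time $O(m^{c(H)-\varepsilon})$.*
2. *For every $\eta>0$ there is $\varepsilon>0$ such that $H$-Enumeration can be solved with preprocessing time $O(m^{c(H)-\varepsilon})$ and delay $O(m^\eta)$. Hence $H$-Listing takes time $O(m^{c(H)-\varepsilon}+t\,m^\eta)$.*

The second result goes beyond the classification. Let $\rho^*(S)$ be the least total weight of a fractional cover of the node set $S$ by edges.

**Theorem 1.4.** *Let $w\ge2$. Suppose $H$ is stitched from patterns $H'$, each having a node set $S$ such that $H'-S$ is a forest and $\rho^*(S)\le w-1$. Then both parts of Theorem 1.3 hold with $w$ in place of $c(H)$, for integer weights of absolute value $m^{O(1)}$.*

If $S$ is a node or an edge, we can take $w=2$. This covers every $P(\ell_1,\dots,\ell_k)$ and every wheel. It also covers $K_4$, $P(3,3,3)$ and the goggles graph, which are the three forbidden induced minors of [BG25, Corollary 1.9].

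### 1.4 Discussion

The closest algorithmic work is [AV26], which computes selected entries of an $N\times D$ by $D\times N$ product. It spends time $O(N^2/D^{0.063})$ on preprocessing, for $D\le N^{1/18}$. Related developments include [CIMY26], $k$-wise products and triangle listing [Pre26a], and larger inner dimensions [Pre26b]. Our instances may have only $N^{1+\delta}$ queries, for arbitrarily small $\delta>0$, so we cannot afford preprocessing time close to $N^2$.

Submodular width was beaten earlier in other settings: for some Boolean queries by matrix multiplication [AYZ97, AHS25], and for listing uncolored even cycles [NNP26].

Our product algorithm combines local decoding of low-degree extensions [BF90] with the rank argument of Croot, Lev and Pach [CLP17]. Similar low-rank matrices appear in [GH21]. Combining several instances and correcting the cross terms goes back to Winograd and Pan [Win68, Pan80]. The case distinction in Section 8 is adapted from [BG25, Appendix D]. What we add there is control over the bags for which their inequalities are tight.

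### 1.5 Open Problems

Our savings $\varepsilon$ are tiny, and the optimal exponents remain unknown. In part 2, $\varepsilon$ depends on $\eta$. Thus we do not lower the listing and enumeration complexities as defined in [BG25], which allow only polylogarithmic time per solution. We also leave open whether every pattern with a cycle can be solved faster than its submodular width.

## 2 Proof Overview

We state our main lemmas and derive the theorems from them.

### 2.1 Algorithms

**Definition 2.1 (Frames).** Let $n$ be a size parameter. A *$\delta$-frame of arity $k$* has $R\le n$ rows, $L$ columns with $n^\delta\le L\le n$, and *pointer maps* $p_1,\dots,p_k:[R]\to[N]$ with $N\le Rn^{-\delta}$.

The pointer maps are arbitrary.

**Lemma 2.2 (Batched Products).** *Fix $k\ge1$ and $\delta,\theta>0$, and let $\kappa>0$ be sufficiently small. Given a $\delta$-frame and tables $X_i:[N]\times[L]\times[D]\to\mathbb F_2$ with $D\le n^\kappa$, the sums*
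$$\sum_{z\in[D]}\ \prod_{i=1}^k X_i(p_i(e),y,z)$$
*for all rows $e$ and columns $y$ can be computed in time $O(RL\,n^{\theta\kappa})$.*

Thus each sum costs an arbitrarily small power of its length.

We next turn sums into minima. A *chunking* of a frame is one of the following partitions into groups of size at most $n^\delta$:

- a partition of the columns into $O(Ln^{-\delta})$ groups;
- a partition of the rows into $O(Rn^{-\delta})$ groups, with $p_1$ constant on each group.

A *chunk* is a row times a column group in the first case, and a row group times a column in the second.

**Lemma 2.3 (Chunk Minima).** *For all $k$ and $\delta>0$ there is $\varepsilon>0$ with the following property. Given a $\delta$-frame, a chunking, and tables defining*
$$v(e,y)=X_0(e)+\sum_{i=1}^kX_i(p_i(e),y),$$
*the minimum of $v$ on every chunk can be computed in time $O(RL\,n^{-\varepsilon})$. Entries may be $\infty$ or integers of absolute value $n^{O(1)}$. If $k\le2$, they may also be real.*

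### 2.2 Decompositions

A *polymatroid* for $H$ is a monotone submodular function $h$ on the subsets of $V(H)$ with $h(\emptyset)=0$ and $h(e)\le1$ for all edges $e$. Informally, there are $m^{h(X)}$ candidate tuples for the set $X$. Submodular width at most $w$ means that every $h$ admits a tree decomposition with $h(B)\le w$ for all bags $B$. We ask for more structure when equality holds.

**Definition 2.4 (Good Decompositions).** Fix $w>1$ and a polymatroid $h$. A set $X$ is *light* if $h(X)<w$. The *constraints* of a bag are the edges inside it and its intersections with adjacent bags.

A bag is a *product bag of arity $k\ge1$* if it has a partition into $U$ and $W$, and subsets $A_1,\dots,A_k\subseteq U$, such that

1. $h(U)+h(W)\le w$, $h(W)>0$, and $h(A_i)<h(U)$ for all $i$;
2. every constraint lies in $U$ or in some $A_i\cup W$.

A tree decomposition is *good* if every bag is light or a product bag. A pattern is *$w$-good* if every polymatroid admits a good decomposition. We add "with arity two" if arities $k\le2$ suffice.

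**Lemma 2.5.** *If $H$ is $w$-good, then both parts of Theorem 1.3 hold with exponent $w$ and polynomially bounded integer weights. With arity two, they hold for real weights.*

**Lemma 2.6 (Stitching).** *A pattern stitched from $w$-good patterns is $w$-good. Arity two is preserved.*

**Lemma 2.7 (Fans).** *Let $h(S)\le w-1$, and let $T$ be an induced subtree of $H-S$. Call $x\in V(T)$ tight if $h(S+x)=w$. Then $H[S\cup V(T)]$ has a good decomposition whose bags all contain $S$. These bags remain light or product bags when further bags are attached along $S$, or along $S+x$ for non-tight $x$. If all tight nodes have degree at most two in $T$, then arity two suffices.*

**Lemma 2.8.** *Every member of $\mathcal P$ other than $K_2$ is $(2-1/F)$-good with arity two.*

### 2.3 Proof of the Main Results

*Proof of Theorem 1.3.* Put $w=c(H)$. Since $H$ is not a tree, $w>1$, so a piece $K_2$ forms one light bag. Goodness is preserved when $w$ increases. Hence all other pieces are $w$-good with arity two by Lemma 2.8. Apply Lemmas 2.6 and 2.5. ∎

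*Proof of Theorem 1.4.* Consider a piece $H'$ and a polymatroid $h$. Shearer's inequality for polymatroids gives $h(S)\le\rho^*(S)\le w-1$. Apply Lemma 2.7 to each component of $H'-S$, and attach the resulting decompositions to the light bag $S$. Thus $H'$ is $w$-good. Apply Lemmas 2.6 and 2.5. ∎

**Organization.** Section 3 gives an example, and Section 4 collects the results we cite. Section 5 proves Lemmas 2.5 and 2.3. Section 6 proves Lemma 2.2. Sections 7 and 8 prove the remaining lemmas.

## 3 Example: The 5-Cycle

Suppose all five parts have $m^{2/3}$ nodes and all degrees are about $m^{1/3}$. In time $O(m^{4/3})$ we compute the weights $X_1(a,y)$ and $X_2(b,y)$ of the lightest two-edge paths from $y\in V_1$ to $a\in V_3$ and to $b\in V_4$. It remains to minimize
$$\operatorname{weight}(ab)+X_1(a,y)+X_2(b,y)$$
over all edges $ab$ between $V_3$ and $V_4$ and all nodes $y\in V_1$. Trying all pairs takes time $m^{5/3}=m^{c(C_5)}$.

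Take these edges as rows, the nodes $y$ as columns, and the two endpoints as pointers. This is a $\frac13$-frame with $n=m$, so Lemma 2.3 saves a polynomial factor. The corresponding product bag has $U=\{3,4\}$ and $W=\{1\}$.

## 4 Preliminaries

The notation $\widetilde O$ hides polylogarithmic factors, and $X+x$ means $X\cup\{x\}$. We assume that $m$ and $n$ are sufficiently large.

### 4.1 Rectangular Matrix Multiplication

Both facts below hold over every field. We use them over fixed finite fields of characteristic 2.

**Fact 4.1 [Cop82].** An $M\times M^{0.1}$ matrix and an $M^{0.1}\times M$ matrix can be multiplied in time $M^{2+o(1)}$.

**Fact 4.2 [LR83].** We have $\omega(1,1,K)-K\to1$ as $K\to\infty$. Hence for every $\theta>0$ there is $K\ge2$ such that any $g\times g$ matrix can be applied to $M$ vectors in time $O((M+g^K)\,g^{1+\theta})$.

### 4.2 Disjunctive Rules

**Fact 4.3 (PANDA [ANS17]).** Consider a fixed join query and sets $X_1,\dots,X_J$ of its variables. Let $b$ be the maximum of $\min_j h(X_j)$ over all monotone submodular $h$ with $h(\emptyset)=0$ and $h(\operatorname{vars}(E))\le\log_2|E|$ for each input relation $E$. In time $\widetilde O(\text{input size}+2^b)$ one can compute tables $T_1,\dots,T_J$ such that every join result has, for some $j$, its projection to $X_j$ in $T_j$.

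### 4.3 The Savings Value

By [BG25, Section 9], the savings value is

- $F=\lceil k/2\rceil$ for the cycle $C_k$;
- $F=\gamma+2$ if $\alpha=\beta=2$;
- $F=2\gamma+1+\lceil\alpha/2\rceil$ if $\alpha>\beta=2$.

**Fact 4.4 [BG25, Lemmas 9.11–9.15, 9.18, 9.19].** Let $\alpha\ge\beta\ge3$ and $\gamma\ge1$, and let $\ell\ge2$ be an integer.

- **(F1)** If $\alpha=\beta$, then $F\ge(2\beta-3)\gamma+\beta$.
- **(F2)** If $\alpha>\beta$, then $\ell_0:=F-(\beta-1)(2\gamma+1)\ge2$ and $(\alpha-2\ell_0+1)(2\gamma+1)\le F-\ell_0$.
- **(F3)** If $\beta=3$, then $F\ge2\gamma+\alpha+1$.
- **(F4)** $(\beta-2\ell+1)(2\gamma+\ell)\le F-\ell$.
- **(F5)** If $F-\ell\le2\gamma+1+(\beta-2)(2\gamma+\ell)$, then $\gamma+1+(\alpha-2\ell)(2\gamma+\ell)\le F-\ell$.
- **(F6)** If $\beta\ge4$ and $F-\ell\le2\gamma+1+(\beta-4)(2\gamma+\ell)+2(\gamma+\ell)$, then $(\alpha-2\ell+1)(2\gamma+\ell)\le F-\ell$.

## 5 Algorithms: from Patterns to Batched Products

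### 5.1 From Patterns to Chunk Minima

We first allow the tables in Fact 4.3 to have different sizes.

**Lemma 5.1.** *Let $X_j\subseteq V(H)$ and $b_j\ge0$ for $j\in[J]$, and put $b=\max\{1,b_1,\dots,b_J\}$. Suppose every polymatroid satisfies $h(X_j)\le b_j$ for some $j$. In time $\widetilde O(m^b)$ we can compute tables $T_j$ of size $\widetilde O(m^{b_j})$ such that every $H$-subgraph projects into some $T_j$.*

*Proof.* Add a new variable $y_j$ with a unary relation of size $\lceil m^{b-b_j}\rceil$. Apply Fact 4.3 to the sets $X_j+y_j$. The running time, and hence each table size, is $\widetilde O(m^b)$.

Fix each $y_j$ to the value with the fewest tuples in the $j$-th table, and let $T_j$ be that slice. Every $H$-subgraph, extended by these values, is a join result. It therefore projects into one of the slices. ∎

*Proof of Lemma 2.5.* Put $n=m^w$ and fix $\eta>0$. For part 1, take $\eta=1$.

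**Finitely many decompositions.** For each polymatroid $h$, fix a good decomposition. Its *needed sets* are the light bags and the sets $U,W,A_i$ of the other bags. Choose $0<\delta\le\eta/(2w)$ so that all strict inequalities in Definition 2.4 hold with margin $2w\delta$. Every needed set then has $h(X)\le w-2w\delta$.

Let $\varepsilon\le\delta$ be valid in Lemma 2.3 for this $\delta$ and all arities that occur, and put $\xi=\varepsilon/3$. These constants depend on $h$.

The polymatroids form a compact set, which is covered by the open sets
$$\{h' : h'(X)<h(X)+\xi/2\text{ for all }X\}.$$
Choose a finite subcover, with centers $h_1,\dots,h_J$ and constants $\xi_1,\dots,\xi_J$.

For every way of choosing one needed set $X_j$ for each $h_j$, apply Lemma 5.1 with $b_j=h_j(X_j)+\xi_j/2$. Unite all tables that belong to the same index $j$ and the same set $X$. This takes time $m^{w-\Omega(1)}$ and yields tables $T_{j,X}$ of size at most $m^{h_j(X)+\xi_j}$.

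For every $H$-subgraph there is an index $j$ such that it projects into all tables $T_{j,X}$. Otherwise we could choose a failing set for each $j$, contradicting Lemma 5.1 for that choice. It therefore suffices to treat each $j$ separately, and we drop this index.

**Dynamic programming.** Root the decomposition, and assign each edge of $H$ to one bag containing it. The *candidates* of a light bag $B$ are the tuples in $T_B$. The candidates of any other bag are the pairs in $T_U\times T_W$ that project into every $T_{A_i}$.

Let $Z$ be the intersection of a bag with its parent, with $Z=\emptyset$ at the root. The *value* of a candidate is the weight of its assigned edges plus the messages of the children at its projections. Missing edges and missing entries count as $\infty$. The *message* of the bag maps each tuple on $Z$ to the least value of a candidate that projects to it. We compute messages bottom-up and store them in search trees.

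For a light bag we evaluate all candidates, and regard each as its own chunk.

For a product bag we use $T_U$ as rows, $T_W$ as columns, and the projections to the $T_{A_i}$ as pointers. Pad to $R=\lceil m^{h(U)+\xi}\rceil$ rows and $L=\lceil m^{h(W)+\xi}\rceil$ columns. Padding and invalid rows get value $\infty$ and arbitrary pointers. By the choice of margins, this is a $\delta$-frame.

By condition 2 of Definition 2.4, the values have the form required in Lemma 2.3. The tables $X_i$ take time $\widetilde O(R+NL)$ to build. If $Z\subseteq U$, we group the columns. Otherwise $Z\subseteq A_1\cup W$ after renumbering, and we split the fibers of $p_1$ into row groups. In both cases all candidates in a chunk agree on $Z$. So the chunk minima determine the message, in time
$$\widetilde O(RL\,n^{-\varepsilon})=\widetilde O(m^{w+2\xi-w\varepsilon})=m^{w-\Omega(1)}.$$
The least root message over all $j$ is the minimum weight.

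**Enumeration.** For each bag and each tuple on $Z$, store the matching chunks with finite minimum. Every candidate of finite value extends to the whole subtree below its bag. We can therefore enumerate top-down by scanning these chunks, with delay $\widetilde O(n^\delta)\le\widetilde O(m^{\eta/2})$.

Over all $j$, each solution is produced at most $J$ times. As in [CK21], we discard duplicates with a dictionary and release one buffered solution for every $J$ produced. ∎

### 5.2 From Chunk Minima to Batched Products

**Lemma 5.2.** *For all $k$ and $\delta,\eta>0$ there is $\varepsilon>0$ with the following property. For $v$ as in Lemma 2.3 with finite entries, the $t$ pairs with $v(e,y)<0$ can be listed with high probability in expected time $\widetilde O(RL\,n^{-\varepsilon}+t\,n^\eta)$.*

*Proof.* **Integer entries.** We first pass to equalities, as in [VW13]. For integers $x_0,\dots,x_k$ of absolute value $n^{O(1)}$, put $s_j=\sum_i\lfloor-x_i/2^j\rfloor$. Then
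$$2s_{j+1}\le s_j\le2s_{j+1}+k+1,$$
and $s_j\le0$ for all $j$ beyond some $O(\log n)$. Hence $\sum_ix_i<0$ if and only if $s_j\in[k+1]$ for some $j$. So it suffices to list the zeros of $O(\log n)$ functions of the same form as $v$, each with at most $t$ zeros. We again call such a function $v$.

Take a small $\kappa\le\min\{\eta,\delta/2\}$ and cut the columns into blocks of size $b=\lfloor n^{\kappa/(2k+2)}\rfloor$. Choose a random prime $P\in[b^2,2b^2]$ and a random bit $\chi_y$ for each column. For each row $e$ and each block, consider the following sum over $\mathbb F_2$, with congruences modulo $P$:
$$\sum_{y\in\text{block}}\ \sum_{r_0+\dots+r_k\equiv0}\chi_y\,[X_0(e)\equiv r_0]\prod_{i=1}^k[X_i(p_i(e),y)\equiv r_i].$$
It has $bP^k\le n^\kappa$ terms. With the blocks as columns and $X_0(e)\bmod P$ as an extra pointer, we have a $(\delta/2)$-frame of arity $k+1$. Lemma 2.2 with $\theta=1/(4k+4)$ computes all these sums in time $O(RL/\sqrt b)$.

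A sum is zero if the block has no $y$ with $v(e,y)\equiv0$. Otherwise it is a uniformly random bit. After $O(\log n)$ choices of the bits we know, with high probability, all pairs of a row and a block containing such a $y$. We scan them.

A nonzero value is divisible by $P$ with probability $\widetilde O(b^{-2})$. So scanning takes expected time $\widetilde O(tb+RL/b)$.

**Real entries, $k=2$.** We use Fredman's trick [Fre76] with random pivots, in the spirit of [CVX22]. Cut the columns into blocks of size $L_0=\lceil n^{\delta_0}\rceil$, where $\delta_0=\min\{\eta,\delta/3\}$, and consider one block.

For each row $e$, let $y_e$ be the best of $\lceil\sqrt{L_0}\,\rceil$ random columns. In expectation at most $\sqrt{L_0}$ columns are strictly better. A column $y$ is strictly better exactly when
$$X_1(p_1(e),y)-X_1(p_1(e),y_e)<X_2(p_2(e),y_e)-X_2(p_2(e),y).$$
There are only $O(NL_0^2)=O(R)$ possible differences. Sort them and replace them by their ranks, giving equal numbers equal ranks. With pointers $(p_i(e),y_e)$, this is an integer instance on a $\delta_0$-frame.

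The integer case, with $\eta=\delta_0/4$, lists all better columns in expected time $RL_0\,n^{-\Omega(1)}$. This gives the minimum of every row in the block. Finally we scan each row in those blocks where its minimum is negative, in total time $O(tL_0)$. ∎

*Proof of Lemma 2.3.* Replace $\infty$ by a sufficiently large number. In each chunk, sample $\lceil n^{\delta/2}\rceil$ entries and call their minimum the *threshold*. With high probability, only $\widetilde O(RL\,n^{-\delta/2})$ entries lie strictly below their thresholds. We list them by Lemma 5.2, with $\eta=\delta/4$ and with $\delta/2$ in place of $\delta$.

For column groups, treat each group as a separate instance, padded with columns of large value, and subtract the thresholds from $X_0$. For row groups, replace $p_1(e)$ by the group of $e$ and subtract the thresholds from $X_1$. Neither change increases the arity.

Restarting runs that take too long turns the expected time bound into a high-probability bound. ∎

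## 6 Algorithm for Batched Products

We remove one table at a time. First we move two pointers along lines, so that different columns see them at opposite corners of a common cube. The next lemma then splits the computation. In one part the two pointers almost coincide, and the other parts have low rank.

**Lemma 6.1.** *Let $0<\zeta<1$, $c=\zeta^2/2$ and $g=2^{r_0}$, with $r_0$ sufficiently large. The identity matrix on $\{0,1\}^{r_0}$ can be written over $\mathbb F_2$ as $I=M+C$, where $\operatorname{rank}M\le g^{1-c}$ and $C(\sigma,\sigma')=0$ whenever $\sigma$ and $\sigma'$ agree in at least $\zeta r_0$ positions.*

*Proof.* Let $P(x)$ be the sum of all multilinear monomials of degree at most $(1-\zeta)r_0$, and put $M(\sigma,\sigma')=P(\sigma+\sigma')$. If $x$ has weight $j\le(1-\zeta)r_0$, then $P(x)=2^j$, which is nonzero only for $j=0$. This gives the claim about $C$.

Every monomial of $P(\sigma+\sigma')$ has degree at most $(1-\zeta)r_0/2$ in $\sigma$ or in $\sigma'$. Grouping by that factor and applying Hoeffding's inequality gives
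$$\operatorname{rank}M\le2\sum_{j\le(1-\zeta)r_0/2}\binom{r_0}{j}\le2g\,e^{-\zeta^2r_0/2}\le g^{1-c}.\qquad∎$$

For the induction, we give the first table an extra argument that depends on the row. Lemma 2.2 is the case $\nu=0$ of the following statement.

**Lemma 6.2.** *Let $k\ge1$, $\theta>0$ and $\delta>10\nu\ge0$. There is $\kappa_0>0$ such that the following holds for every $\kappa\in(0,\kappa_0]$ and every fixed finite field of characteristic 2. Given a $\delta$-frame, $D\le n^\kappa$, selectors $s:[R]\times[D]\to[Q]$ with $Q\le n^\nu$, and tables over the field, all sums*
$$\sum_{z\in[D]}X_1\big(p_1(e),y,z,s(e,z)\big)\prod_{i=2}^kX_i(p_i(e),y,z)$$
*can be computed in time $O(RL\,n^{\theta\kappa})$.*

*Proof.* **Base case.** Let $k=1$ and $\kappa_0=\delta/10-\nu$. For the rows with a common pointer $a$, the sums are the entries of a matrix product with inner index $(z,s)$. Its factors have entries $[s(e,z)=s]$ and $X_1(a,y,z,s)$, and its inner dimension is $DQ\le n^{\delta/10}$.

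Cut the rows and columns into groups of size $\lceil n^\delta\rceil$ and apply Fact 4.1. The total time is $(R+Nn^\delta)L\,n^{o(1)}=RL\,n^{o(1)}$.

**Parameters.** Now let $k\ge2$. Choose $\zeta=1/T$, for an integer $T\ge2$, such that $\delta':=\delta-4\zeta$ and $\nu':=\nu+\zeta$ satisfy $\delta'>10\nu'$. Put
$$c=\zeta^2/2,\qquad\Lambda=1+\frac4{c\zeta^2},\qquad\theta'=\frac\theta{3\Lambda}.$$
Let $K$ be given by Fact 4.2 for $\theta'$. None of these constants depends on $\kappa$.

We use the induction hypothesis with parameters $k-1,\theta',\delta',\nu'$, and with $\Lambda\kappa$ in place of $\kappa$. This is allowed when $\kappa$ is small. A recursive call then costs $O(n^{\theta\kappa/3})$ per output.

Set $u=\lfloor\sqrt{c\zeta^2/\kappa}\rfloor$ and $q=2^u$, and enlarge the field so that it contains $\mathbb F_q$. Choose $\Gamma\subseteq\mathbb F_q$ of size $\lfloor q/(2u^3)\rfloor$. For small $\kappa$ the number $u$ is large, so $|\Gamma|^{1+\zeta}\ge q$.

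Increase $N$ to $\lceil n^\zeta\rceil$ if it is smaller, which leaves $N\le2Rn^{-\delta+\zeta}$. Let $r$ be the least multiple of $Tu^2$ with $|\Gamma|^{ur}\ge N$. Put $\hat N=q^{ur}=2^{u^2r}$ and $g=2^{r/T}$. Then $n^\zeta\le\hat N=O(N^{1+\zeta})$. For small $\kappa$ it follows that
$$\hat N^{1+\zeta}\le Rn^{-\delta'},\qquad D\le g^c,\qquad 2^rD\le n^{\Lambda\kappa},\qquad q^r\le n^\zeta,\qquad g^K\le n^{\delta'}.\tag{1}$$

**Step 1: Moving the pointers.** View a point of $(\mathbb F_q^u)^r$ as a string of $r$ *digits*. For $\tau\in\mathbb F_q^r$ and a point $\Delta$, let $\tau\Delta$ be obtained by multiplying the $i$-th digit by $\tau_i$. Divide the $r$ positions into *packets* of size $u^2$.

Identify $[N]$ with a subset of $\Gamma^{ur}$. For each setting of their other arguments, interpolate $X_1$ and $X_k$ in the pointer by polynomials of individual degree less than $|\Gamma|$. Tabulate them at all $\hat N$ points, one variable at a time. This takes time $\widetilde O(\hat NLDQ)\le\widetilde O(RL)$. A packet has $u^3$ variables, so these polynomials have total degree at most $q/2-1$ in each packet.

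Let $\mathcal L$ be the set of vectors in $(\mathbb F_q\setminus\{0\})^r$ that are constant on each packet. For a row $e$, put $a=p_k(e)$, $b=p_1(e)$ and $\Delta=a+b$. Suppressing the other arguments, we claim that for every $\tau$,
$$X_k(a)\,X_1(b)=\sum_{\lambda\in\mathcal L}X_k(a+\lambda\tau\Delta)\,X_1(b+\lambda\tau\Delta).\tag{2}$$
Indeed, the summand has degree at most $q-2$ in the scalar of each packet. Such a polynomial sums to zero over $\mathbb F_q$. In characteristic 2, its value at zero is therefore the sum of its other values. Applying this to each packet proves (2).

After padding, write each column as $y=(\tau,y')$, with $\tau\in\mathbb F_q^r$ and $y'\in[L']$. By (1), $L'\ge n^{\delta'}$. In column $y$ we apply (2) with its own $\tau$, and we handle each $\lambda$ separately. This multiplies the cost by
$$|\mathcal L|\le2^{r/u}\le n^{\Lambda\kappa/u}\le n^{\theta\kappa/3}.\tag{3}$$

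For fixed $\lambda$, the map $\tau\mapsto\lambda\tau$ is a bijection. We group the values $\tau$ by the coset $\mu+\{0,1\}^r$ that contains $\lambda\tau$. Fix one coset, and write $y_\sigma$ for the column $(\tau,y')$ with $\lambda\tau=\mu+\sigma$. Define
$$\begin{aligned}Z(\sigma,z)&=X_k\big(a+(\mu+\sigma)\Delta,\ y_\sigma,z\big),\\ Y(\sigma,z)&=X_1\big(b+(\mu+\sigma)\Delta,\ y_\sigma,z,s(e,z)\big)\prod_{1<i<k}X_i(p_i(e),y_\sigma,z).\end{aligned}$$
Both also depend on $e$ and $y'$. We need $\sum_zZ(\sigma,z)Y(\sigma,z)$ for all $RL'2^r$ triples $(e,y',\sigma)$. By (3), it suffices to spend time $\widetilde O(n^{\theta\kappa/3})$ per triple.

**Step 2: Splitting the identity.** Divide the $r$ positions into $T$ equal *blocks*, independently of the packets. With $M$ and $C$ from Lemma 6.1,
$$I^{\otimes T}=C^{\otimes T}+\sum_{j=1}^TC^{\otimes(j-1)}\otimes M\otimes I^{\otimes(T-j)}.\tag{4}$$
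We apply this identity to $Y(\cdot,z)$ and compute the $T+1$ contributions separately.

**Step 3: The term $C^{\otimes T}$.** Fix $\sigma$. We need
$$\sum_{\sigma',z}C^{\otimes T}(\sigma,\sigma')\,Z(\sigma,z)\,Y(\sigma',z).$$
Here $X_k$ is read at $\pi=a+(\mu+\sigma)\Delta$, and $X_1$ is read at $\pi+(\mathbf 1+\sigma+\sigma')\Delta$. These points can differ only where $\sigma$ and $\sigma'$ agree. If the coefficient is nonzero, there are fewer than $\zeta r$ such positions. So for each $\sigma'$, the difference takes at most $\hat N^\zeta\le n^\zeta$ values.

Merge the coefficient, $X_k$ and $X_1$ into one table. Its pointer is $\pi$ and its summation index is $(\sigma',z)$. Its selector consists of $s(e,z)$ and the difference. The other tables keep their pointers. This is an instance with $k-1$ tables, $L'$ columns, sums of length $2^rD$, and at most $n^{\nu'}$ selector values.

By (1), for small $\kappa$ its tables and selectors can be built in time $\widetilde O(RL')$. We make one recursive call for each of the $2^r$ values of $\sigma$, which fits the budget.

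**Step 4: The terms containing $M$.** Fix $j$. Write $\sigma=(\sigma_j,\sigma_{-j})$ for the parts inside and outside block $j$. Factor $M=M_1M_2$ with inner dimension $\rho\le g^{1-c}$. By (1), $\rho D\le g$.

*Compression.* For all $\sigma_{-j}$, $\iota\in[\rho]$ and $z$, we compute
$$G(\sigma_{-j},\iota,z)=\sum_{\sigma_j}M_2(\iota,\sigma_j)\,Y(\sigma,z).$$
Fix $(\sigma_{-j},\iota,z)$. The point at which $X_1$ is read is determined by $\sigma_j$ and a *key* of the row. The key consists of the digits of $b+(\mu+\sigma)\Delta$ outside block $j$, and the digits of $a$ and $b$ inside it. There are at most $\hat N^{1+\zeta}$ keys.

Use the key as the first pointer, and absorb $M_2$ into the first table. Then $G$ is an instance with $k-1$ tables and sums of length $g$, on a $\delta'$-frame. It can again be built in time $\widetilde O(RL')$. We make $g^{T-1}\rho D\le2^r$ recursive calls, which fits the budget.

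*Mixing.* Apply $C$ to $G$ along each of the first $j-1$ blocks, and call the result $G'$. Over all $e$ and $y'$, the array has at most $RL'2^r$ entries. By Fact 4.2 and $g^K\le R$, this takes time $O(RL'2^rg^{\theta'})$.

*Expansion.* The required contribution is
$$\sum_{\iota,z}M_1(\sigma_j,\iota)\,Z(\sigma,z)\cdot G'(\sigma_{-j},\iota,z).$$
Fix $y'$ and $\sigma_{-j}$. For each row, this applies a $g\times\rho D$ matrix to a vector. The matrix depends on the row only through the digits of $a+(\mu+\sigma)\Delta$ outside block $j$, and the digits of $a$ and $b$ inside it.

Group the rows by these digits, and apply Fact 4.2 to each group. By (1), the time is
$$O\big((R+\hat N^{1+\zeta}g^K)\,g^{1+\theta'}\big)=O(Rg^{1+\theta'}).$$
Summing over $y'$ and $\sigma_{-j}$ gives $O(RL'2^rg^{\theta'})$.

Since $g^{\theta'}\le n^{\theta\kappa/3}$, all steps fit the budget. Together with (3), the total time is $\widetilde O(RL\,n^{2\theta\kappa/3})$. ∎

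## 7 Decompositions: from General Case to Family $\mathcal P$

*Proof of Lemma 2.6.* Restrict $h$ to the two graphs being glued, and take a good decomposition of each. Join two bags that contain the shared node or edge. A shared edge was already a constraint of both bags. A shared node in a product bag lies in $U$ or in $W\subseteq A_1\cup W$. So both bags keep their type and arity. ∎

*Proof of Lemma 2.7.* A tight node $x$ has $h(x)=1$, because $w=h(S+x)\le w-1+h(x)$.

Partition the edges of $T$ into the smallest classes such that edges sharing a tight node are in the same class. For each class with node set $U$, create the bag $S\cup U$. If $T$ is a single node, take $U=V(T)$. The classes are subtrees, so these bags can be arranged in a tree decomposition where adjacent bags meet in $S+x$ for a non-tight $x$.

Each class can be built from one edge by adding edges at tight nodes. By submodularity, adding an edge at $x$ increases $h$ by at most $1-h(x)=0$. Hence $h(U)\le1$.

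Suppose $S\cup U$ is not light. Then $h(S)=w-1$, $h(U)=1$, and $h(S\cup U)=h(S)+h(U)$. By submodularity, $h(S'\cup U')=h(S')+h(U')$ for all $S'\subseteq S$ and $U'\subseteq U$. Thus every non-tight $x\in U$ has $h(x)<1$. Moreover, every neighbor in $S$ of a tight node of $U$ belongs to $S_0=\{v\in S:h(v)=0\}$.

Partition the bag into $U\cup S_0$ and $W=S\setminus S_0$. As the sets $A_i$, take $S_0+x$ for each non-tight $x\in U$, or just $S_0$ if there is none. This covers all edges in the bag, the set $S$, and all sets $S+x$ with $x\in U$ non-tight. So the bag is a product bag.

If tight nodes have degree at most two in $T$, each class is a path whose inner nodes are tight. Then there are at most two sets $A_i$. ∎

## 8 Decompositions for Patterns in $\mathcal P$

This section proves Lemma 2.8. Fix $h$ and $w=2-1/F$. All good decompositions below have arity two.

Put $\varphi(X)=F\cdot(h(X)-1)$ and $d(v)=-\varphi(\{v\})\ge0$. Edges have $\varphi\le0$, and a set is light exactly when $\varphi<F-1$. Submodularity gives three rules:

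- **(R1)** $\varphi(X+v)\le\varphi(X)+d(x)$ if $x\in X$ is adjacent to $v$.
- **(R2)** $\varphi(X\cup Y)\le\varphi(X)+\varphi(Y)+F$. In particular, $\varphi(X+v)\le\varphi(X)+F-d(v)$.
- **(R3)** $\varphi(X\cup Y)\le\varphi(X)+\varphi(Y)-\varphi(X\cap Y)$.

If $d(v)\ge1$, then $h(v)\le w-1$, so Lemma 2.7 applies to $S=\{v\}$.

Suppose first that $H$ is a cycle. If some node $v$ has $d(v)\ge1$, apply Lemma 2.7 to the path $H-v$. Otherwise cut the cycle into two arcs with at most $F$ edges each. Both are light by (R1).

From now on let $H=P(\alpha,\beta,\gamma\times2)$, with terminals $s$ and $s'$. Write $a_0,\dots,a_\alpha$ and $b_0,\dots,b_\beta$ for the first two paths, both starting at $s$. Let $C$ be the set of middle nodes of all paths of length 2. For nonempty $C'\subseteq C$, rules (R1) and (R3) applied to $C'+s$ and $C'+s'$ give
$$\varphi(\{s,s'\})\le(|C'|-1)\big(d(s)+d(s')\big)-\varphi(C').\tag{5}$$

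If $H-X$ is a tree and $\varphi(X)<-1$, then adding $X$ to each edge of that tree gives light bags by (R2), and we are done. So we assume
$$\varphi(X)\ge-1\quad\text{whenever }H-X\text{ is a tree}.\tag{6}$$

### 8.1 A Terminal of High Degree

Suppose $d(s)\ge1$; the case $d(s')\ge1$ is symmetric. In the tree $H-s$, only $s'$ has degree above two. So Lemma 2.7 finishes the proof unless $s'$ is tight.

If $s'$ is tight, then $d(s)=1$, $d(s')=0$ and $\varphi(\{s,s'\})=F-1$. By (5), $\varphi(C')\le|C'|-F$ for every nonempty $C'\subseteq C$.

- If $\alpha=\beta=2$, then $|C|=F$. Use a single product bag with $U=C+s'$ and $W=\{s\}$. Split $C$ into two nonempty sets $A_1,A_2$. Both satisfy $\varphi(A_i)<0=\varphi(U)$.
- If $\alpha>\beta=2$, then $\varphi(C)\le\gamma+1-F<-1$, contradicting (6).
- If $\beta\ge3$, then (6) and (R2) give $-1\le\varphi(C+b_i)\le\gamma-d(b_i)$ for $0<i<\beta$. Applying (R1) along the path $b$ yields $F-1\le(\beta-1)(\gamma+1)$. This contradicts (F1) or (F2).

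From now on, $d(s)<1$ and $d(s')<1$.

### 8.2 Long Paths

The next lemma is a strict version of the Biased Cycle lemma of [BG25].

**Lemma 8.1.** *Let $\ell\ge2$ be an integer with $\varphi(\{s,s'\})\le F-\ell$. Suppose each of the parallel paths $x_0,\dots,x_k$ with $k\ge3$ satisfies one of the following:*

- **(a)** *$d(x_r)\ge1$ for some $r$ with $\min\{r,k-r\}<\ell$;*
- **(b)** *$\sum_{i=\ell}^{k-\ell}d(x_i)\le F-\ell$.*

*Then $H$ has a good decomposition. Moreover, (b) always holds if $k<2\ell$.*

*Proof.* We have $F-\ell\ge-d(s)>-1$. So $F-\ell\ge0$, and the empty sum satisfies (b).

For $c\in C$, the bag $\{s,s',c\}$ is light by (R1). It suffices to give each longer path a good decomposition with a light bag containing both terminals, because we can join all these light bags.

Suppose (a) holds. By symmetry, let $r<\ell$ be the least index with $d(x_r)\ge1$. Then $0<r<k$. By (R1), the bag $\{x_0,\dots,x_r,s'\}$ has $\varphi<F-\ell+r\le F-1$. Apply Lemma 2.7 to $S=\{x_r\}$ and the path $x_{r+1},\dots,x_k$. The set $\{x_r,s'\}$ is light, so we may attach our bag along it.

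Otherwise (a) fails and (b) holds. Put $r=\min\{\ell,k\}-1$, and use the bags $\{x_0,\dots,x_r,s'\}$ and $\{x_r,\dots,x_k\}$. The first is light as before. If $r=k-1$, the second is an edge.

If $r<k-1$, the second bag has $\varphi\le\sum_{i=\ell}^{k-1}d(x_i)$. The terms with $i\le k-\ell$ sum to at most $F-\ell$. There are between 1 and $\ell-1$ other terms, each less than 1. So this bag is light too. ∎

### 8.3 The Case $\beta=2$

If $\alpha=2$, then $|C|=F$, and the bags $C+s$ and $C+s'$ are light by (R1).

Let $\alpha>2$ and $\ell=\lceil\alpha/2\rceil$. Here $|C|=\gamma+1$, so (5) and (6) give $\varphi(\{s,s'\})\le2\gamma+1=F-\ell$. Lemma 8.1 applies unless $\alpha=2\ell$ and $d(a_i)<1$ for all $i\ne\ell$.

In that case use the bags $C\cup\{a_0,\dots,a_\ell\}$ and $C\cup\{a_\ell,\dots,a_\alpha\}$. By (R1), both have $\varphi<\gamma+\ell\le F-1$.

### 8.4 The Case $\beta\ge3$

Now $|C|=\gamma$. Let $d^*$ be the maximum of $d$ over the inner nodes of the two long paths.

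**Case 1: $d^*\le2\gamma+1$ and $\alpha=\beta$.** Use the bags $C\cup\{b_1,a_0,\dots,a_{\alpha-1}\}$ and $C\cup\{a_{\alpha-1},b_1,\dots,b_\beta\}$. By (R1) and (F1), both have
$$\varphi<\gamma+1+(\beta-2)(2\gamma+1)\le F-1.$$

**Case 2: $d^*\le2\gamma+1$ and $\alpha>\beta$.** Rule (R1) along the path $b$ gives $\varphi(\{s,s'\})\le F-\ell_0$. By (F2) and $\beta<\alpha$, both long paths satisfy condition (b) of Lemma 8.1 for $\ell=\ell_0$.

**Case 3: $d^*>2\gamma+1$.** Put $\ell=\lfloor F-\varphi(\{s,s'\})\rfloor$. Apply (6) and (R2) to $C+v$, where $d(v)=d^*$. This gives $\varphi(C)\ge d^*-F-1$. By (5), $F-\varphi(\{s,s'\})\ge d^*-2\gamma+1$, and therefore
$$\ell\ge2\qquad\text{and}\qquad d^*\le2\gamma+\ell.$$

Next apply (R3) to $C\cup\{b_0,b_1,b_2\}$ and $C\cup\{b_2,\dots,b_\beta\}$. Bound these two sets by (R1), and their intersection by (6). We obtain
$$\varphi(\{s,s'\})\le2\gamma+1+d(b_1)+\sum_{i=3}^{\beta-1}d(b_i).\tag{7}$$
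Since $F-\ell=\lceil\varphi(\{s,s'\})\rceil$, every integer upper bound on the right side also bounds $F-\ell$. In particular, the premise of (F5) holds.

The path $b$ satisfies (b) by (F4). We may thus assume that the path $a$ satisfies neither (a) nor (b). Then $\alpha\ge2\ell$. By (F5), both $d(a_\ell)$ and $d(a_{\alpha-\ell})$ exceed $\gamma+1$.

If $\beta\ge4$ and $d(b_1),d(b_{\beta-1})\le\gamma+\ell$, then (7) and (F6) would give (b) for the path $a$. So, after exchanging the terminals if necessary, one of the following holds:

1. $d(b_{\beta-1})>\gamma+\ell$;
2. $\beta=3$ and $d(b_1)\le\gamma+\ell$.

In both situations we start with the adjacent bags
$$B_1=C\cup\{a_0,\dots,a_\ell,b_{\beta-1}\},\qquad B_2=C\cup\{a_\ell,b_{\beta-1},s'\}.$$
By (R1) and (R2), $\varphi(B_2)\le\gamma+F-d(a_\ell)<F-1$. To $B_2$ we attach the chain of bags $\{a_\ell,a_i,a_{i+1}\}$ for $i=\alpha-1,\dots,\ell+1$. These are light by (R2).

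In situation 1, the failure of (a) gives
$$\varphi(B_1)\le\gamma+\ell-1+F-d(b_{\beta-1})<F-1.$$
To $B_1$ we attach the chain of bags $\{b_{\beta-1},b_{i-1},b_i\}$ for $i=1,\dots,\beta-2$. These are light by (R2).

In situation 2, we add $b_1$ to $B_1$. Starting from the edge $sb_1$, rule (R1) and (F3) give
$$\varphi(B_1+b_1)<(\gamma+\ell)+\gamma+\ell\le2\gamma+\alpha\le F-1.$$

In both situations we have a tree decomposition with only light bags. This completes the proof of Lemma 2.8. ∎

## References

- **[AHS25]** M. Abo Khamis, X. Hu, D. Suciu. Fast matrix multiplication meets the submodular width. PODS 2025.
- **[ANS17]** M. Abo Khamis, H. Q. Ngo, D. Suciu. What do Shannon-type inequalities, submodular width, and disjunctive Datalog have to do with one another? PODS 2017.
- **[AV26]** J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
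- **[AYZ97]** N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. Algorithmica, 1997.
- **[BF90]** D. Beaver, J. Feigenbaum. Hiding instances in multioracle queries. STACS 1990.
- **[BG25]** K. Bringmann, E. Gorbachev. A fine-grained classification of subquadratic patterns for subgraph listing and friends. STOC 2025. Numbering follows the November 2026 version of arXiv:2404.04369.
- **[CIMY26]** T. M. Chan, R. Itakura, Z. Ma, Y. Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012.
- **[CK21]** N. Carmeli, M. Kröll. On the enumeration complexity of unions of conjunctive queries. ACM Trans. Database Syst., 2021.
- **[CLP17]** E. Croot, V. Lev, P. P. Pach. Progression-free sets in $\mathbb Z_4^n$ are exponentially small. Ann. of Math., 2017.
- **[Cop82]** D. Coppersmith. Rapid multiplication of rectangular matrices. SIAM J. Comput., 1982.
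- **[CVX22]** T. M. Chan, V. Vassilevska Williams, Y. Xu. Hardness for triangle problems under even more believable hypotheses. STOC 2022.
- **[Fre76]** M. L. Fredman. New bounds on the complexity of the shortest path problem. SIAM J. Comput., 1976.
- **[GH21]** A. Golovnev, I. Haviv. The (generalized) orthogonality dimension of (Kneser) graphs: bounds and applications. CCC 2021.
- **[IR78]** A. Itai, M. Rodeh. Finding a minimum circuit in a graph. SIAM J. Comput., 1978.
- **[LR83]** G. Lotti, F. Romani. On the asymptotic complexity of rectangular matrix multiplication. Theoret. Comput. Sci. 23, 1983.
- **[Mar13]** D. Marx. Tractable hypergraph properties for constraint satisfaction and conjunctive queries. J. ACM, 2013.
- **[NNP26]** V. Nakos, H. Q. Ngo, A. Panayi. Listing even cycles faster than the submodular-width barrier. arXiv:2605.30564.
- **[Pan80]** V. Pan. New fast algorithms for matrix operations. SIAM J. Comput., 1980.
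- **[Pre26a]** Rectangular $k$-wise matrix multiplication, triangle listing, and unified fine-grained refutations. arXiv:2612.27091.
- **[Pre26b]** Subquadratic time matrix multiplication data structures beyond the dual exponent, with applications. arXiv:2612.46974.
- **[VW13]** V. Vassilevska Williams, R. Williams. Finding, minimizing, and counting weighted subgraphs. SIAM J. Comput., 2013.
- **[Win68]** S. Winograd. A new algorithm for inner product. IEEE Trans. Comput., 1968.
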